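\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Function fields with class groups of small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponent $e$ of the class group of a curve of large genus $g$ over a finite field. The best known lower bound, due to Kadets and Keliher, has order $\sqrt g/\log g$. We show that there is an absolute constant $\delta>0$ such that $e>g^{1/2+\delta}$, unless $Q=e-1$ is a power of the characteristic and the curve becomes maximal over $\F_{Q^2}$. In particular, this bound holds for all curves of large genus that are not supersingular.
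\end{abstract}

\keywords{Function field, class group, Jacobian, maximal curve}
\subjclass[2020]{Primary 11G20, 11R29, Secondary 11R58, 14H40}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over a finite field $\F_q$ of characteristic $p$, and let $J$ be its Jacobian. The class group of the function field of $X$ is the finite abelian group $J(\F_q)$. By the work of Weil, its order lies between $(\sqrt q-1)^{2g}$ and $(\sqrt q+1)^{2g}$. These bounds do not prevent the group from being killed by an integer that is independent of $g$, so it is natural to ask how small such an integer can be.

\begin{definition}
We write $e=e(X)$ for the \emph{exponent} of $J(\F_q)$, i.e., the smallest positive integer that annihilates this group.
\end{definition}

Madan and Madden~\cite{MM} proved that $e$ tends to infinity with $g$. Their estimate was improved by Stichtenoth and recently by Kadets and Keliher.

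\begin{theorem}
For $g\ge2$ we have
\[
 e>\frac{g^{1/3}}{4\log g}\quad\text{\cite{St}}
 \qquad\text{and}\qquad
 e\ge\frac{g^{1/2}}{4\lceil\log_q(7g+1)\rceil}\quad\text{\cite{KK}}.
\]
\end{theorem}

There is a well-known source of small exponents. A curve is \emph{maximal} over $\F_{Q^2}$ if it has $Q^2+1+2gQ$ points over this field, or equivalently, if the $Q^2$-Frobenius acts on $J$ as $-Q$. If $X$ is maximal over an extension $\F_{Q^2}$ of $\F_q$, then $e$ divides $Q+1$. The Hermitian curve $x^{Q+1}+y^{Q+1}+z^{Q+1}=0$ is an example, and it has genus $Q(Q-1)/2$. So no bound that is valid for all curves can go beyond the order $\sqrt g$. This leaves the question whether maximal curves are the only obstruction to a better bound.

\subsection{New results}

Our main result says that they are.

\begin{theorem}\label{thm:main}
There are absolute constants $\delta>0$ and $g_0$ with the following property. Let $X$ be a curve of genus $g\ge g_0$ over any finite field $\F_q$, and assume that
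\[ e(X)\le g^{1/2+\delta}. \]
Then $e(X)=Q+1$ for a power $Q$ of $p$, the field $\F_{Q^2}$ contains $\F_q$, and $X$ is maximal over $\F_{Q^2}$.
\end{theorem}

We have not computed $\delta$ or $g_0$. One cannot take $\delta>1/6$: the Suzuki curve over $\F_q$, where $q=2q_0^2$, has genus $q_0(q-1)$ and exponent dividing $q+2q_0+1$, but it first becomes maximal over $\F_{q^4}$.

\begin{corollary}\label{cor:main}
The following hold for all curves $X$ of sufficiently large genus $g$ over finite fields.
\begin{enumerate}[\upshape(1)]
\item If $X$ is not supersingular, then $e>g^{1/2+\delta}$.
\item If $J$ is isogenous over $\F_q$ to a power of an ordinary elliptic curve, then $g<(\sqrt q+1)^{4/(1+2\delta)}$.
\item Either $g\le(e-2)^2/4$, or else $g=(e-1)(e-2)/2$ and $X$ becomes isomorphic to the Hermitian curve over $\F_{(e-1)^2}$.
\end{enumerate}
\end{corollary}

As in~\cite{KK}, we begin with the linear equivalences $e\fp\sim e\fp'$ between places of degree about $\log g$. In Section~\ref{sec:div} we pass from these places to the generic point, by a count in the style of St\"ohr and Voloch~\cite{SV}. In Section~\ref{sec:surf} we put $X$ on a surface of very small degree. That curves of large genus lie on such surfaces is a principle going back to Halphen and Castelnuovo, which Korchm\'aros and Torres~\cite{KT} applied to maximal curves. In Section~\ref{sec:osc} we find on this surface a family of curves that osculate $X$ and meet it only in Frobenius conjugates of the point of contact. They yield a polynomial that annihilates the Frobenius endomorphism of $J$ (Section~\ref{sec:rel}). In Sections~\ref{sec:sym} and~\ref{sec:mid} we show that this polynomial is $T^N+Q$.

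\section{Divisors of small degree}\label{sec:div}

If Theorem~\ref{thm:main} were false, there would be a sequence of counterexamples with
\begin{equation}\label{eq:seq}
 g\to\infty\qquad\text{and}\qquad e\le g^{1/2+o(1)}.
\end{equation}
We therefore fix a sequence of curves satisfying~\eqref{eq:seq}, where $q$ may vary, and prove the conclusion of the theorem for all but finitely many of them. All statements below are meant in this sense. We write $A\lesssim B$ for $A\le g^{o(1)}B$.

Let $\F$ be an algebraic closure of $\F_q$. We consider $X$ as a curve over $\F$, with function field $K$, canonical bundle $\omega$ and $q$-Frobenius endomorphism $F$. We set $N_i=\#X(\F_{q^i})$.

Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\F$. We call the points of $X(\F)$ \emph{constant} and the other points of $X(\Omega)$ \emph{generic}. The group $\Aut(\Omega/\F)$ acts transitively on the generic points and commutes with $F$. The map $F$ is bijective on $X(\Omega)$, and for generic $\xi$ the points $F^i\xi$, $i\in\Z$, are distinct. We write $\Gamma_i\subset X\times X$ for the curve of pairs $(x,F^ix)$. It is the graph of $F^{|i|}$ or its transpose, so $\Gamma_i^2=(2-2g)q^{|i|}$.

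Set
\[ k_0=\lceil4\log_qg\rceil,\qquad k=4k_0,\qquad d=ek. \]
Then $k\lesssim1$ and $q^{k/2}\ge g^8$. By the Weil bounds, at most $(4g+4)q^{k/2}$ points of $X(\F)$ have degree $\le k/2$ over $\F_q$, and at least $q^k/2$ points have degree exactly $k$. The line bundle $H=\cO(e\fp)$ does not depend on the choice of the place $\fp$ of degree $k$. It has degree $d$ and no base points. Let $V=H^0(X,H)$ and let $\varphi$ be the morphism defined by $V$. For generic $\xi$, let $W_\xi\subseteq V\otimes\Omega$ be the space of sections vanishing to order at least $e$ at $\xi$.

\begin{lemma}\label{lem:generic}
Let $\xi$ be a generic point.
\begin{enumerate}[\upshape(a)]
\item Some nonzero element of $V\otimes\Omega$ vanishes to order at least $e$ at each of the points $F^i\xi$ with $0\le i<3k_0$.
\item Every common zero of $W_\xi$ has the form $F^i\xi$ with $|i|\le k/2$.
\item The morphism $\varphi$ is birational onto its image.
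\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal P$ be the bundle of principal parts of $H$ of order $e-1$. It has a filtration with quotients $H\otimes\omega^a$ for $0\le a<e$. For $j\ge1$, consider the map
\[ V\otimes\cO\longrightarrow\mathcal E_j=\bigoplus_{0\le i<j}(F^i)^*\mathcal P . \]
Its kernel at $x$ consists of the sections vanishing to order at least $e$ at $x,\dots,F^{j-1}x$. Let $r\le d+1$ be its generic rank. Then $\bigwedge^r\mathcal E_j$ is filtered by line bundles of degree at most $(d+1)(d+2ge)q^{j-1}\le g^3q^{j-1}$. So the rank drops at no more than $g^3q^{j-1}$ points. For $j=3k_0$ this number is less than $q^k/2$. At a point belonging to a place $\fp$ of degree $k$, the kernel contains a section with divisor $e\fp$. So the generic kernel is nonzero.

(b) Take $j=1$ and let $\cN\subseteq V\otimes\cO$ be the kernel. The image has degree at most $g^3$, so $\deg\cN\ge-g^3$. By Riemann--Roch, $\cN\otimes M$ has a nonzero section when $M$ is a line bundle of degree $g^3+g$. This section defines a divisor $Z'\in|M\boxtimes H|$ on $X\times X$.

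Let $\eta$ be a common zero of $W_\xi$ and let $Z$ be the closure of $(\xi,\eta)$ over $\F$. The evaluation map $\mathrm{pr}_1^*\cN\to\mathrm{pr}_2^*H$ vanishes on $Z$. So $Z$ is a component of $Z'$, and it surjects onto the first factor. For at least $q^k/4$ points $x$ of degree $k$, the fiber $\cN_x$ contains the section with divisor $e\fp$, where $\fp$ is the place of $x$. For each such $x$, the curve $Z$ contains a point $(x,F^ix)$ with $|i|\le k/2$.

We have $Z'\cdot\Gamma_i\le2g^3q^{|i|}$, and $\Gamma_i$ has multiplicity at most $d$ in $Z'$. Hence $Z\ne\Gamma_i$ implies
\[ Z\cdot\Gamma_i\le Z'\cdot\Gamma_i-d\,\Gamma_i^2\le3g^3q^{|i|}. \]
The sum of these bounds over $|i|\le k/2$ is at most $12g^3q^{k/2}<q^k/4$. So $Z=\Gamma_i$ for one of these $i$.

(c) If $\varphi(\eta)=\varphi(\xi)$, then $\eta=F^i\xi$ by (b). So $\varphi\circ F^{|i|}=\varphi$, and comparing degrees gives $i=0$. Thus $\varphi$ is purely inseparable onto its image. If it is not birational, then the functions with divisors $e(\fp-\fp')$ are $p$th powers in $K$. Then $p\mid e$, and $e/p$ kills all differences of places of degree $k$.

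It remains to note that these differences generate $J(\F_q)$. Otherwise, there is a character $\chi$ of finite order of the divisor class group that is nontrivial on $J(\F_q)$ and constant on the places of degree $k$. The Riemann hypothesis for its $L$-function gives
\[ \tfrac12q^k-(4g+4)q^{k/2}\le\Bigl|\sum_{\deg\fp\mid k}\deg\fp\cdot\chi(\fp)^{k/\deg\fp}\Bigr|\le(2g-2)q^{k/2}, \]
which is false.
\end{proof}

\begin{corollary}\label{cor:gon}
We have $e=g^{1/2+o(1)}$, and the gonality of $X$ over $\F$ is at least $g^{1/2-o(1)}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:generic}(c), $X$ has a plane model of degree $d$, so $g\le d^2/2$. A nonconstant function $f$ of minimal degree is separable, so some quotient of two elements of $V$ generates $K$ over $\F(f)$. Riemann's inequality then gives $g\le d\cdot\deg f$.
\end{proof}

\section{A surface of small degree}\label{sec:surf}

We recall two facts that hold in every characteristic. The first follows from Castelnuovo's genus bound (see~\cite{Ra}). If a line bundle $L$ on $X$ has no base points and defines a birational morphism, then
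\begin{equation}\label{eq:cast}
 h^0(L)\le2+\frac{(\deg L)^2}{2g}.
\end{equation}
For the second, let $Z$ be an integral surface in a smooth projective threefold, and let $\pi\colon\Sigma\to Z$ be the minimal resolution of its normalization. Then
\begin{equation}\label{eq:cond}
 K_\Sigma\sim\pi^*K_Z-(\text{an effective divisor lying over the singular locus of }Z).
\end{equation}
Indeed, the conductor is effective, and $K_\Sigma$ is nef on the exceptional curves, whose intersection matrix is negative definite.

\begin{definition}
A line bundle $H'$ on $X$ is \emph{admissible} if $H'=H\otimes M$, where $M$ has no base points and $\deg M\lesssim e$.
\end{definition}

\begin{proposition}\label{prop:surf}
Let $H'$ be admissible. There are a smooth projective surface $S$ over $\F$, a morphism $\iota\colon X\to S$ that is birational onto its image, and a line bundle $\cH$ on $S$ without base points such that $\iota^*\cH\cong H'$ and the following hold.
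\begin{enumerate}[\upshape(a)]
\item Every section of $H'$ extends to a section of $\cH$.
\item $0<\cH^2\lesssim1$ and $K_S\cdot\iota(X)\lesssim e$.
\item The system $|\cH|$ contains an integral curve of geometric genus $\lesssim1$.
\item The sections of $\cH$ define an immersion near the generic point of $\iota(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d'=\deg H'$ and $V'=H^0(X,H')$. By Lemma~\ref{lem:generic}(c), $V'$ defines a birational morphism $\varphi'$. Set $\nu=\lceil3d'^2/g\rceil$. Then $\nu\lesssim1$, so $\nu^5<d'$, and~\eqref{eq:cast} gives
\begin{equation}\label{eq:few}
 h^0(H'^{\otimes\nu})\le2+\frac{\nu^3}{6}<\binom{\nu+3}{3}.
\end{equation}
So any four elements of $V'$ satisfy a nontrivial homogeneous equation of degree $\nu$.

Dividing by a general section, we view $V'$ as a subspace of $K$ containing $1$. General elements $t,y\in V'$ give a birational plane model $X_0$ of degree $d'$. Let $T,U$ be the coordinates on the plane. Extend the local ring of the plane at the generic point of $X_0$ to a valuation ring $R$ of an algebraic closure of $\F(T,U)$. Its residue field is an algebraic closure of $K$, and $T,U$ reduce to $t,y$. We call $\tilde z\in R$ \emph{simple} if $f(T,U,\tilde z)=0$ for some nonzero polynomial $f$ over $\F$ of degree at most $\nu$.

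Every $z\in V'$ has a simple lift. Indeed, by~\eqref{eq:few} there is $f\ne0$ of degree at most $\nu$ with $f(t,y,z)=0$. No nonzero polynomial of degree less than $d'$ vanishes on $X_0$. So $f$ involves the third variable, and its leading coefficient in this variable is a unit of $R$. Therefore $f(T,U,\cdot)$ splits over $R$, and one of its roots reduces to $z$.

We claim the following. \emph{Let $\tilde z_1,\dots,\tilde z_n$ be simple, with reductions $z_1,\dots,z_n$, where $n\le4$. If a polynomial $G$ over $\F$ of degree at most $\nu$ vanishes at $(t,y,z_1,\dots,z_n)$, then it vanishes at $(T,U,\tilde z_1,\dots,\tilde z_n)$.} The closure $Z$ of the latter point is a surface. It is a component of the intersection of the $n$ hypersurfaces given by the equations of the $\tilde z_j$, since this intersection is finite over the generic point of the plane. So $\deg Z\le\nu^n$. The closure of the former point is a curve on $Z$ that projects onto $X_0$, and so has degree at least $d'>\nu^{n+1}$. The claim now follows from B\'ezout's theorem.

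By the claim, the simple lift $\tilde z$ of $z\in V'$ is unique and depends linearly on $z$. The lifts of $1,t,y$ are $1,T,U$. So the lifts of a basis of $V'$ are the homogeneous coordinates of the generic point of an integral surface $S_0$ that contains $\varphi'(X)$. A general linear map to $\PP^3$ is finite and birational on both $S_0$ and $\varphi'(X)$. Let $S_1$ be the image of $S_0$. The four sections defining this map satisfy an equation of degree $\nu$, and by the claim, so do their lifts. Hence $\deg S_1\le\nu$.

The image of $X$ in $S_1$ has degree $d'>\nu^2$, so it is not contained in the singular locus. Let $S$ be the minimal resolution of the normalization of $S_1$, which is also the normalization of $S_0$. Let $\cH$ be the pull-back of $\cO(1)$. Then $\varphi'$ lifts to a morphism $\iota\colon X\to S$, and (a) and (d) hold. We have $\cH^2=\deg S_1$, and~\eqref{eq:cond} gives $K_S\cdot\iota(X)\le(\deg S_1-4)d'$. This proves (b). By Bertini's theorem~\cite[Thm.~6.3]{Jo}, the pull-back to $S$ of a general plane is irreducible. It is reduced and birational to a plane curve of degree at most $\nu$, which proves (c).
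\end{proof}

From now on, we write $X$ for $\iota(X)$ in intersection numbers and $D|_X$ for $\iota^*D$.

\section{Osculating curves}\label{sec:osc}

In this section and the next, we fix an admissible bundle $H'=H\otimes M$ of degree $d'$ and a surface as in Proposition~\ref{prop:surf}. We set $B=\cH^2$. The \emph{contact} of a curve $C\subset S_\Omega$ at $\xi$ is the multiplicity of $\xi$ in $C|_X$. Since $\iota$ is an immersion at a generic point $\xi$, the local intersection number of two curves at $\iota(\xi)$ is at least the smaller of their contacts.

\begin{lemma}\label{lem:osc}
For generic $\xi$ there is a unique integral curve $C_\xi\subset S_\Omega$ with $\cH\cdot C_\xi\le B$ whose contact at $\xi$ exceeds $2B$. It is nef. If a nonzero section of $H'$ over $\Omega$ vanishes to order at least $g^{1/4}$ at $\xi$, then its extensions to $S_\Omega$ vanish on $C_\xi$.
\end{lemma}

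\begin{proof}
Note that $\cH\cdot X=d'>B$. An integral curve through $\iota(\xi)$ other than $\iota(X)$ is not defined over $\F$. It is then numerically equivalent to a different curve (a conjugate), so it is nef. By the Hodge index theorem, it has positive $\cH$-degree. If $C\ne C'$ are two such curves of $\cH$-degree at most $B$, the same theorem gives
\[ 2\,C\cdot C'\le(C+C')^2\le4B. \]
This proves uniqueness.

Now take a section as in the statement. The divisor of an extension has at most $B$ components through $\iota(\xi)$, counted with multiplicity. One of them has contact at least $g^{1/4}/B>2B$. Such sections exist by Lemma~\ref{lem:generic}(a), so this proves the remaining claims.
\end{proof}

For a Laurent polynomial $P=\sum b_iT^i\in\Z[T^{\pm1}]$ and $x\in X(\Omega)$, we write $P(F)x$ for the divisor $\sum b_i\,(F^ix)$. The curves $C_\xi$ are conjugate under $\Aut(\Omega/\F)$. We denote their numerical class by $C$ and set $c=C^2$. Then $0\le c\le B$.

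\begin{lemma}\label{lem:P}
There is a Laurent polynomial $P=\sum_{|i|\le k/2}b_iT^i$ with nonnegative integer coefficients such that $C_\xi|_X=P(F)\xi$ for all generic $\xi$. The map $\xi\mapsto C_\xi$ is injective, and
\[ b_0\ge e/B,\qquad b_i\le c\ \text{ for }i\ne0,\qquad P(1)\le\tfrac43e. \]
In particular, $\sum_{i\ne0}b_i\lesssim1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:osc}, the divisor $C_\xi|_X$ is contained in that of $\sigma s$ for all nonzero $\sigma\in W_\xi$ and $s\in H^0(X,M)$. So the existence of $P$ follows from Lemma~\ref{lem:generic}(b), and $P$ is independent of $\xi$ by conjugation. The proof of Lemma~\ref{lem:osc}, applied to $\sigma s$, shows that $b_0\ge e/B$.

If $C_\xi=C_\eta$, then $\eta=F^i\xi$ for some $i$. By conjugation, $C_\xi=C_{F^{ai}\xi}$ for all $a\ge0$. Since $C_\xi|_X$ has finite support, $i=0$. For $i\ne0$, intersecting $C_\xi$ with $C_{F^i\xi}$ at $\iota(F^i\xi)$ gives $\min(b_i,b_0)\le c$, so $b_i\le c$.

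Finally, let $\sigma$ be as in Lemma~\ref{lem:generic}(a). An extension of $\sigma s$ vanishes on the $3k_0$ distinct curves $C_{F^i\xi}$, $0\le i<3k_0$. These meet $X$ only in generic points, where $s$ does not vanish. Hence $3k_0P(1)\le d=4k_0e$.
\end{proof}

We now assemble these curves into a family. Let $Y$ be the smooth projective curve over $\F$ whose function field is the residue field of the point $[C_\xi]$ of the Hilbert scheme of $S$. An element of $\Aut(\Omega/\F)$ fixes $C_\xi$ if and only if it fixes $\xi$. So $\F(Y)$ and $\F(\xi)$ have the same perfect closure, which means that
\[ \F(Y)=\F(\xi)^Q\qquad\text{for some }Q\in p^{\Z}. \]
In particular, $Y$ has the same genus and gonality as $X$. Let $\cC\subset Y\times S$ be the integral surface with generic fiber $C_\xi$. Differentiating local equations of $\cC$ in the direction of $Y$ gives a section $\kappa$ of $\cO(\cC)\otimes\omega_Y$ on $\cC$. It represents the differential of the map from $Y$ to the Hilbert scheme. This map is birational onto its image, so $\kappa\ne0$.

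No fiber of $\cC$ contains $\iota(X)$, since $d'>B$. So the pull-back of $\cC$ to $Y\times X$ has the form $\sum\mu_i\Gamma_i'$, where $\Gamma_i'$ is the closure of $([C_\xi],F^i\xi)$. As $\F(F^i\xi)=\F(\xi)^{q^i}$, the curve $\Gamma_i'$ has degree $\max(1,Q/q^i)$ over $Y$ and degree $\max(1,q^i/Q)$ over $X$. Therefore $b_i=\mu_i\max(1,Q/q^i)$, and
\begin{equation}\label{eq:dual}
 P^*(T):=\frac{P(q/T)}{Q}=\sum_i\mu_i\max(1,q^i/Q)\,T^{-i}
\end{equation}
has nonnegative integer coefficients. The number $n^*=P^*(1)$ is the degree of $\cC$ over $S$.

\begin{lemma}\label{lem:Q}
We have $b_0=Q$.
\end{lemma}

\begin{proof}
Since $b_0=\mu_0\max(1,Q)>1$, it suffices to show that $\mu_0=1$. Assume that $\mu_0\ge2$. The derivative along $Y$ of a local equation of $\cC$ vanishes to order at least $\mu_0-1$ along $\Gamma_0'$. So on the fiber of $Y\times X$ over $[C_\xi]$, it vanishes at $\xi$ to order at least $b_0/2$. Then the zero scheme of $\kappa$ on $C_\xi$ has length at least $b_0/2>c$. This is impossible for a nonzero section of a line bundle of degree $c$ on an integral curve.
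\end{proof}

So there is a purely inseparable morphism $u\colon X\to Y$ of degree $Q$ with $u(\xi)=[C_\xi]$.

\section{A relation for Frobenius}\label{sec:rel}

\begin{definition}
We call $R\in\Z[T^{\pm1}]$ a \emph{relation} if $R(F)=0$ in $\operatorname{End}(J)\otimes\mathbb Q$.
\end{definition}

If $R$ is a relation, then the class of $R(F)x$ does not depend on $x\in X(\Omega)$, since $F$ is bijective on $J(\Omega)$. Also, $R(1)$ kills $J(\F_q)$, so $e$ divides $R(1)$.

For a divisor $D$ on $S$, we use the intersection product on $Y\times S$ to define
\[ \lambda(D)=2n^*(C\cdot D)-\cC^2\cdot D. \]
This is linear in $D$. If $D$ is an integral curve with normalization $\tilde D$, then $\cC$ induces a homomorphism $\beta_D\colon J_Y\to\Pic^0(S)\to J_{\tilde D}$. The Castelnuovo--Weil formula for correspondences on $Y\times\tilde D$ says that
\begin{equation}\label{eq:weil}
 \lambda(D)=\Tr(\beta_D^\dagger\beta_D)\ge0.
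\end{equation}
Here $\dagger$ is the adjoint for the principal polarizations, and the trace is taken on the Tate module. This number is twice the degree of the pull-back to $Y$ of the theta divisor of $J_{\tilde D}$.

\begin{lemma}\label{lem:size}
We have $n^*\lesssim e$, and $q^i\lesssim e^2$ whenever $b_i\ne0$.
\end{lemma}

\begin{proof}
Let $\ell$ be maximal with $b_\ell\ne0$ and set $a=\max(1,q^\ell/Q)$. Lemmas~\ref{lem:P} and~\ref{lem:Q} give $n^*\lesssim a$ and $Q\lesssim e$. So it suffices to show that $a\lesssim e$, and we can assume $a>1$. Then $\Gamma_\ell'$ is the graph of a purely inseparable morphism $Y\to X$ of degree $a$. It gives a curve on $\cC$ of $\cH$-degree $ad'$. The morphism has zero differential, so by the chain rule, $\kappa$ vanishes on this curve. Since $\cH$ is nef and $\lambda(\cH)\ge0$, we obtain
\[ ad'\le\cH\cdot\cC\cdot(\cC+K_Y)\le2B(n^*+g). \]
As $Bn^*\lesssim a$ and $d'\ge e=g^{1/2+o(1)}$, this implies $a\lesssim g/e\lesssim e$.
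\end{proof}

\begin{proposition}\label{prop:rel}
The curves $C_\xi$ are all linearly equivalent, and $P$ is a relation. We have $P(1)=e$ and $c\ge1$.
\end{proposition}

\begin{proof}
Let $D\in|\cH|$ be as in Proposition~\ref{prop:surf}(c). The map $\Pic^0(S)\to J_{\tilde D}$ has finite kernel. Otherwise, by duality, a nonconstant morphism from $S$ to an abelian variety would contract $D$, which the Hodge index theorem excludes since $D^2>0$. Hence $\dim\Pic^0(S)\lesssim1$.

We have $\beta_X\circ u_*=P(F)$. So~\eqref{eq:weil} gives
\[ \lambda(X)=\frac1Q\sum_\alpha|P(\alpha)|^2, \]
where $\alpha$ runs through the $2g$ eigenvalues of $F$. Since $P(F)$ factors through $\Pic^0(S)$, the number of nonzero terms is $\lesssim1$. We have $|\alpha|=\sqrt q$, so Lemma~\ref{lem:size} shows that $|P(\alpha)|\lesssim e$. As $Q\ge e/B$, it follows that $\lambda(X)\lesssim e$.

By adjunction, $X^2\ge2g-2-K_S\cdot X\ge g$, and so $B\le d'^2/g$ by the Hodge index theorem. Set $t=g/(3d')$. Then $(X-t\cH)^2>0$ and $(X-t\cH)\cdot\cH>0$, so a positive multiple of $X-t\cH$ is effective. Therefore
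\[ \lambda(D)=\lambda(\cH)\le\lambda(X)/t\lesssim1. \]
Twice the theta divisor has no base points. So if $\beta_D\ne0$, then $Y$ has gonality $\lesssim1$, contrary to Corollary~\ref{cor:gon}. Hence $\beta_D=0$, and so $J_Y\to\Pic^0(S)$ is zero. This proves the first two claims.

Now $e$ divides $P(1)$, and $0<P(1)\le\frac43e$, so $P(1)=e$. If $c=0$, then $P=b_0$ by Lemma~\ref{lem:P}, which is not a relation.
\end{proof}

\section{Symmetry of the relation}\label{sec:sym}

From now on, $S$, $P$, $Q$, $c$ and $\cC$ are the objects associated to $H'=H$. Let $L$ be the class of $P(F)x$. Summing over the points of a place $\fp$ of degree $k$ gives the divisor $P(1)\fp=e\fp$. Hence $H\cong L^{\otimes k}$, and we obtain that
\begin{equation}\label{eq:exact}
 |H|\text{ contains a divisor }P(F)\xi+(\text{an effective divisor of constant points}).
\end{equation}
The other admissible bundles enter only through the following statement.

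\begin{proposition}\label{prop:force}
Let $M$ be a line bundle on $X$ without base points and of degree $\lesssim e$. If an effective divisor $E\in|M|$ on $X_\Omega$ has multiplicity at least $g^{1/4}$ at a generic point $\xi$, then $E\ge P(F)\xi$.
\end{proposition}

\begin{proof}
Let $P'$ be the polynomial associated to $H\otimes M$. Lemma~\ref{lem:osc}, applied to $E+e\fp$, shows that $E\ge P'(F)\xi$. Applied to the sum of the divisor~\eqref{eq:exact} and a member of $|M|$ defined over $\F$, it shows that $P(F)\xi\ge P'(F)\xi$. Since $P(1)=e=P'(1)$ by Proposition~\ref{prop:rel}, we have $P'=P$.
\end{proof}

\begin{proposition}\label{prop:sym}
We have $Q^2=q^N$ for an integer $N\ge1$, and $b_iq^i=Qb_{N-i}$ for all $i$. In particular, $b_N=1$. If $b_i\ne0$ and $i\notin\{0,N\}$, then $Q\lesssim q^i\lesssim Q$, and so $0<i<N$.
\end{proposition}

\begin{proof}
Since $F^\dagger=q/F$, the polynomial $P^*$ in~\eqref{eq:dual} is a relation. Let $M$ be the class of $P^*(F)x$. It has degree $n^*\lesssim e$. It has no base points, since points $x$ in different orbits of $F$ give disjoint divisors.

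Consider the Laurent polynomials $R$ such that both $R$ and $P'=P^*-RP$ have nonnegative integer coefficients, and choose one with $P'(1)$ minimal. Assume that $P'\ne0$. As $P'$ is a relation, $P'(1)\ge e$. It has at most $k+1$ terms, so the coefficient of some $T^j$ is at least $g^{1/4}$. For a constant point $x$, the divisor $P'(F)\xi+(RP)(F)x$ lies in $|M|$. Proposition~\ref{prop:force}, applied at $F^j\xi$, shows that $P'-T^jP$ has nonnegative coefficients. This contradicts the choice of $R$. So
\[ P(q/T)=Q\,R(T)P(T). \]
Substituting $q/T$ for $T$, we find that $Q^2R(T)R(q/T)=1$. Thus $R=rT^{-N}$ with integers $r\ge1$ and $N$ such that $q^N=r^2Q^2$. Comparing coefficients gives $b_iq^i=rQb_{N-i}$. For $i=0$ this reads $rb_N=1$, so $r=b_N=1$. The last claim follows since $1\le b_i,b_{N-i}\le c\lesssim1$.
\end{proof}

Let $R_\varphi$ be the ramification divisor of $\varphi$, i.e., the common zero divisor of the Wronskians $s\,ds'-s'\,ds$ for $s,s'\in V$. Then $M_\varphi=H^{\otimes2}\otimes\omega(-R_\varphi)$ has no base points.

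\begin{corollary}\label{cor:gauss}
The estimate $\deg M_\varphi\lesssim e$ does not hold on any infinite subsequence of our curves.
\end{corollary}

\begin{proof}
Let $\sigma$ be a section with divisor~\eqref{eq:exact} and let $0\ne s\in V$. Then $s\,d\sigma-\sigma\,ds$ is a section of $M_\varphi$ over $\Omega$ that vanishes to order at least $Q-1$ at $\xi$. It does not vanish at $F^N\xi$, because $b_N=1$. If $\deg M_\varphi\lesssim e$, this contradicts Proposition~\ref{prop:force}.
\end{proof}

\section{Ruling out the middle terms}\label{sec:mid}

\begin{proposition}\label{prop:mid}
We have $P=T^N+Q$.
\end{proposition}

\begin{proof}
Assume that this fails on an infinite subsequence, and restrict to it. By Proposition~\ref{prop:sym}, there is $i$ with $0<i\le N/2$ and $b_i\ne0$. Then $\rho=Q/q^i$ is a power of $p$ with $1\le\rho\lesssim1$. Recall also that $0\le e-Q\lesssim1$. We will estimate $N_{N-i}$ in two ways.

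We pull $\cC$ back along $u$ to $X\times S$ and keep its name. It is flat over $X$ with geometrically integral generic fiber, so it is integral. Let $f$ be the class of a fiber over $X$ and let $A$ be the pull-back of $C$. By Proposition~\ref{prop:sym}, $n^*=e$. So Proposition~\ref{prop:rel} shows that $\cC$ is numerically equivalent to $Qe\,f+A$.

The surface $\cC$ contains the section $\Theta=\{(x,\iota F^ix)\}$, whose normal bundle in $X\times S$ is $(\iota F^i)^*T_S$. Let $m$ be the multiplicity of $C_\xi$ at $\iota(F^i\xi)$, so that $1\le m\le b_i\lesssim1$. We blow up $\Theta$, with exceptional divisor $E$. The strict transform of $\cC$ is $\cC'=\cC-mE$. For a class $D$ pulled back from $X\times S$, the usual formulas for a blow-up give
\begin{equation}\label{eq:blow}
 D\cdot E\cdot\cC'=m\,(D\cdot\Theta),\qquad
 -E^2\cdot\cC'=Qe+q^ie+mq^i(K_S\cdot X)\lesssim e^2.
\end{equation}

\emph{Step 1: $b_i=m$.}
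The tangent directions of $\iota(X)$ define a section $\Lambda$ of the ruled surface $E\to\Theta$. Assume that $b_i>m$ on an infinite subsequence. Then the tangent direction at $\iota(F^i\xi)$ belongs to the tangent cone of $C_\xi$, so $\Lambda\subseteq\cC'\cap E$.

Consider $\Psi=\cH+q^id\,f-E$. For sections $s,s'$ of $\cH$, the expressions
\[ s(z)\,s'(\iota F^ix)-s'(z)\,s(\iota F^ix),\qquad(x,z)\in X\times S, \]
vanish on $\Theta$. By Proposition~\ref{prop:surf}(d), they generate its ideal at its generic point. So the base locus of the resulting system on $E$ lies in fibers of $E\to\Theta$. On these fibers $\Psi$ has degree $1$. Hence $\Psi$ is nef on $E$, and~\eqref{eq:blow} gives
\[ \Psi\cdot\Lambda\le\Psi\cdot E\cdot\cC'\lesssim e^2. \]
On the other hand, $\cO(-E)|_\Lambda$ is the pull-back under $F^i$ of the image of $\iota^*\Omega_S^1$ in $\omega$. This image contains $\omega(-R_\varphi)$, since $\varphi$ factors through $\iota$ by construction. So $\Psi\cdot\Lambda\ge q^i\deg M_\varphi$. This gives $\deg M_\varphi\lesssim e$, contrary to Corollary~\ref{cor:gauss}.

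\emph{Step 2: a lower bound.}
We compare two heights of the point $\iota(F^N\xi)$ on $C_\xi$ by the Hodge index theorem, in the manner of Mumford~\cite{Mu}. Let $\Sigma$ be the minimal resolution of the normalization of $\cC'$. Since $b_N=1$, the surface $\cC$ is smooth at the generic point of the section $\{(x,\iota F^Nx)\}$. Let $G\cong X$ be the strict transform of this section in $\Sigma$. On $\Sigma$ we have
\begin{gather*}
 A\cdot f=c,\qquad E\cdot f=m,\qquad G\cdot f=1,\\
 A^2=cQe,\qquad A\cdot E=mq^ie,\qquad A\cdot G=Q^2e.
\end{gather*}
Since $E\cdot G\ge0$, adjunction and~\eqref{eq:cond} give
\[ -G^2=K_\Sigma\cdot G-(2g-2)\le\bigl(K_S+\cC+(1-m)E\bigr)\cdot G\lesssim e^3. \]
The classes $v=E-\frac mcA$ and $w=G-\frac1cA$ lie in $f^\perp$, where the intersection form is negative semidefinite. We have $-v^2\lesssim e^2$ and $-w^2\lesssim e^3$. So $|v\cdot w|\lesssim e^{5/2}$, which shows that
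\begin{equation}\label{eq:EG}
 E\cdot G\ge\frac mc\,Q^2e-e^{5/2+o(1)}.
\end{equation}

Now $E\cdot G$ is the length of the subscheme of $X$ on which $\iota F^i$ and $\iota F^N$ agree. This is $q^i$ times the length of $\Gamma_{N-i}\cap(X\times_SX)$. The ideal of $X\times_SX$ in $X\times X$ is the product of the ideal of the diagonal and that of the double point scheme of $\iota$. The latter scheme is finite. By the double point formula~\cite[Thm.~9.3]{Fu} and the Hodge index theorem on $S$, its length $\Delta$ satisfies
\[ 0\le\Delta=X^2+K_S\cdot X-(2g-2)\le\frac{e^2}c-2g+e^{1+o(1)}. \]
So $E\cdot G\le q^i(N_{N-i}+\Delta)$, and also $e^2/c\ge2g-e^{1+o(1)}$. Together with~\eqref{eq:EG}, this gives
\begin{equation}\label{eq:lower}
 N_{N-i}\ge(m\rho-1)\frac{e^2}c+2g-e^{3/2+o(1)}\ge2gm\rho-o(g).
\end{equation}

\emph{Step 3: an upper bound.}
The pull-back of $\cC$ to $X\times X$ is $\sum b_j\Gamma_j$. Its intersection number with $\Gamma_i$ is $\cC\cdot\Theta=Qe+q^ie$. We have
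\[ \Gamma_i\cdot\Gamma_N=q^iN_{N-i},\qquad\Gamma_i\cdot\Gamma_0=N_i,\qquad\Gamma_i^2=(2-2g)q^i, \]
and the remaining terms are nonnegative. Dividing by $q^i$ and using Step~1, we obtain
\begin{equation}\label{eq:upper}
 N_{N-i}+\rho N_i\le2gm+o(g).
\end{equation}
If $\rho\ge2$, then the left hand side is at least $4gm-o(g)$ by~\eqref{eq:lower}. If $\rho=1$, then $i=N-i$, and the same is true. In both cases this contradicts~\eqref{eq:upper}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any sequence of curves satisfying~\eqref{eq:seq}. By Propositions~\ref{prop:rel}, \ref{prop:sym} and~\ref{prop:mid}, all but finitely many of them satisfy $q^N=Q^2$, $F^N=-Q$ on $J$, and $e=P(1)=Q+1$. These curves are maximal over $\F_{Q^2}\supseteq\F_q$. So there is no sequence of counterexamples as in~\eqref{eq:seq}, and the theorem follows.
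\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Maximal curves are supersingular, which gives (1). In the situation of (2), the characteristic polynomial of Frobenius on the elliptic curve is a relation. So $e\le(\sqrt q+1)^2$, and we can apply (1).

For (3), note that $e>g^{1/2+\delta}$ implies $g\le(e-2)^2/4$ when $g$ is large. Otherwise, $X$ is maximal over $\F_{Q^2}$ with $Q=e-1$. By the theorem of Fuhrmann and Torres~\cite{FT}, such a curve has $g\le(Q-1)^2/4$ or $g=Q(Q-1)/2$. In the second case it is isomorphic over $\F_{Q^2}$ to the Hermitian curve, by the theorem of R\"uck and Stichtenoth~\cite{RS}.
\end{proof}

\end{document}
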